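\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}

\begin{document}

\title{Weak collapsing of irreducible 3-manifolds without hyperbolisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed, orientable, irreducible $3$-manifold with nontrivial
fundamental group. Bessi\`eres, Besson, Boileau, Maillot and Porti showed that
if $M$ carries a weakly collapsing sequence of metrics with locally controlled
curvature, then $M$ is a graph manifold or contains an incompressible torus.
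We give a short proof of this theorem. It uses a single covering, cut out by
metric spheres no three of which meet. It does not use Thurston's
hyperbolisation theorem, hyperbolic Dehn filling, simplicial volume or
Alexandrov spaces.
\end{abstract}

\section*{Introduction}

Perelman's proof of the Geometrisation Conjecture ends with a statement of
Riemannian geometry \cite[Theorem~7.4]{Perelman}: a $3$-manifold which is
sufficiently collapsed, under a local lower curvature bound, is a graph
manifold.

Two kinds of proof are known. Shioya--Yamaguchi \cite{SY}, Morgan--Tian
\cite{MT}, Cao--Ge \cite{CaoGe} and Kleiner--Lott \cite{KL} construct local
fibrations and fit them together, which calls for a long analysis of the
collapse. Bessi\`eres, Besson, Boileau, Maillot and Porti \cite{B1} (see also
\cite{B2,B3}) found a much shorter route for irreducible manifolds which are
not simply connected. They replace the fibrations by two covering arguments,
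at the price of invoking Thurston's hyperbolisation of Haken manifolds. Their
theorem also tolerates a thick part of small volume. Our purpose is to shorten
their route and to remove hyperbolisation from it.

We first recall the terms of the statement.

\begin{defi}
Let $\varepsilon>0$. A ball $B(x,r)$ in a Riemannian $3$-manifold is
\emph{$\varepsilon$-thin} if $0<r\le1$, its sectional curvature is at least
$-r^{-2}$, and $\vol B(x,r)<\varepsilon r^3$. A point is
\emph{$\varepsilon$-thin} if it is the centre of such a ball, and
\emph{$\varepsilon$-thick} if it is not.
\end{defi}

\begin{defi}
A sequence of metrics $g_n$ on a $3$-manifold has \emph{locally controlled
curvature} if to each $w>0$ correspond $\bar r,K_0,K_1>0$ with the following
property. For all large $n$, whenever a ball $B(x,r)$ of $g_n$ with
$r\le\bar r$ has volume at least $wr^3$ and sectional curvature at least
$-r^{-2}$, one has $|\Rm(x)|<K_0r^{-2}$ and $|\nabla\Rm(x)|<K_1r^{-3}$.
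\end{defi}

Hyperbolic manifolds are complete, of curvature $-1$ and of finite volume. For
a closed $3$-manifold $M$, we write $V_0(M)$ for the infimum of the volumes of
the hyperbolic manifolds diffeomorphic to the complement of a link in $M$, the
empty link included.

\begin{theo}[{\cite[Theorem~0.1]{B1}}]\label{th:main}
Let $M$ be a closed, orientable, irreducible $3$-manifold with
$\pi_1M\neq1$, and let $g_n$ be Riemannian metrics on $M$ such that:
\begin{itemize}
\item[(1)] the volumes $\vol(g_n)$ are bounded;
\item[(2)] for each $\varepsilon>0$ and each choice of $\varepsilon$-thick
points $x_n\in(M,g_n)$, the sequence $(M,g_n,x_n)$ subconverges in the pointed
$\mathcal C^2$ topology to a hyperbolic manifold of volume less than $V_0(M)$;
\item[(3)] the sequence $g_n$ has locally controlled curvature.
\end{itemize}
Then $M$ contains an incompressible torus or is a graph manifold.
\end{theo}

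As in \cite{B1}, Hypothesis~(2) is understood to apply also to points chosen
along a subsequence.

The proof below simplifies that of \cite{B1} in three places.
\begin{itemize}
\item The thick part is removed by a minimality argument, for one fixed value
of $\varepsilon$ and without modifying the metric
(Proposition~\ref{prop:thick}).
\item One covering is built instead of two. It comes from a random choice of
radii, so that no Lipschitz map has to be pushed through the skeleta of a
nerve (Proposition~\ref{prop:cover}).
\item The graph structure is detected by a homology computation in a covering
space (Proposition~\ref{prop:boundary}). This needs only the torus
decomposition and the annulus theorem. It replaces hyperbolisation, the
hyperbolic Dehn filling theorem, Gromov's vanishing theorem and the additivity
of simplicial volume.
\end{itemize}

The general plan remains that of \cite{B1}. In particular we take from there
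the construction of local models by rescaling, the exchange of knot exteriors
for solid tori, and the idea of removing a largest homotopically nontrivial
local model, which has its origin in \cite{BP,BLP}. The argument showing that
such a model exists is that of G\'omez-Larra\~naga and Gonz\'alez-Acu\~na
\cite{GG}; the authors of \cite{B1} credit J.~Morgan for pointing it out. That
small volume yields coverings of small multiplicity is due to Gromov
\cite{Gromov}; see \cite{Papasoglu} for another approach by cutting along
spheres. Carving a space by balls of random radii is a technique from graph
theory \cite{LS}, which is combined with the Lov\'asz local lemma in
\cite{BY,YZ} to bound asymptotic dimension. Proposition~\ref{prop:boundary} is
related to the classification of closed $3$-manifolds by amenable category
\cite{GGH}, and rests on the classical malnormality of peripheral subgroups,
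for which see \cite{HW}. No result of \cite{B1,B2,B3}, and no other collapsing
theorem, is used.

Section~\ref{sec:sketch} outlines the proof and lists the results that we
quote. Sections~\ref{sec:thick} and~\ref{sec:thin} deal with the thick and the
thin part. The covering is built in Section~\ref{sec:cover}, and its
topological consequences are drawn in Section~\ref{sec:graph}, where the proof
is completed.

\section{Sketch of proof of Theorem~\ref{th:main}}\label{sec:sketch}

Our $3$-manifolds are smooth and connected, metric balls are open, and
homology has integer coefficients. A \emph{graph manifold} is a compact
orientable $3$-manifold which can be cut along disjoint tori into Seifert
manifolds. A \emph{Dehn filling} of a manifold bounded by tori is obtained by
gluing a solid torus to each boundary component. A family of sets has
\emph{multiplicity at most $k$} if no point belongs to $k+1$ of its members.
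A subset of a manifold is \emph{homotopically trivial} if each of its loops is
null-homotopic in the manifold.

Suppose that $M$ contains no incompressible torus. When $M$ is cut along the
cusp tori of the thick part, one of the pieces is a link exterior in $M$, and
by the volume hypothesis this piece is thin. Each of its points lies in a
local model, which is a disc bundle over the soul of a nonnegatively curved
manifold. We cut the piece along small metric spheres of random radii. Since
volumes are small, three given spheres are unlikely to meet, and the radii can
be chosen so that no three do. This gives a covering of multiplicity at most
$3$ by sets lying in local models.

Since $\pi_1M\neq1$, some local model is homotopically nontrivial. We remove
the largest one. Each component $Y$ of the complement is irreducible and
inherits a covering by sets with virtually abelian image in $\pi_1Y$. If $Y$
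were not a graph manifold, it would have a noncompact covering space in which
all but finitely many lifts of these sets are homotopically trivial. A surface
surrounding the exceptional lifts would then be both null-homologous and
homologous to a nonempty union of boundary tori, which is impossible.

Besides the loop and sphere theorems, we use the following classical results.

\begin{itemize}
\item[(A)] \emph{Bishop--Gromov inequality.} If the sectional curvature of a
complete $3$-manifold is at least $-R^{-2}$ on $B(x,R)$, and $0<a\le b\le R$,
then
\[ \vol B(x,b)\le 2\,(b/a)^3\vol B(x,a). \]
The factor $2$ bounds the ratio of the volumes of the hyperbolic and Euclidean
unit balls.

\item[(B)] \emph{Compactness} (\cite{CGT}, \cite[Chapter~11]{Petersen}).
Consider pointed closed Riemannian $3$-manifolds $(M_k,x_k)$ with
$\vol B(x_k,1)$ bounded away from $0$. Assume that for each $R$ the quantities
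$|\Rm|$ and $|\nabla\Rm|$ are bounded on $B(x_k,R)$, uniformly for large $k$.
Then a subsequence converges in the pointed $\mathcal C^2$ topology to a
complete $3$-manifold $(E,e)$. This means that each compact domain of $E$
containing $e$ embeds in $M_k$ for large $k$, with $e\mapsto x_k$, and that
the pulled-back metrics converge in $\mathcal C^2$.

\item[(C)] \emph{Nonnegative curvature.} Suppose that the limit $E$ in (B) is
orientable and has nonnegative sectional curvature. If $E$ is closed, it is
diffeomorphic to an isometric quotient of $S^3$, $S^2\times\Rr$ or $\Rr^3$
\cite{Hamilton}, hence is Seifert fibred. If $E$ is open, it is diffeomorphic
to a vector bundle over its soul, which is a point, a circle or a closed
surface of nonnegative Euler characteristic \cite{CG}.\footnote{The limit
metric is of class $\mathcal C^2$ but need not be smooth. For closed limits the
statement is proved in \cite{Simon}. The proof of the soul theorem rests on
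the comparison theorems of Rauch and Toponogov, which hold for $\mathcal C^2$
metrics; it is used at the same regularity in \cite{B1}.}

\item[(D)] \emph{Torus decomposition} \cite{JS,Johannson}. Let $Y$ be a
compact, orientable, irreducible $3$-manifold whose boundary is a nonempty
union of incompressible tori. Then $Y$ can be cut along disjoint
incompressible tori into pieces $N$, each of which is Seifert fibred or
\emph{acylindrical}: no nontrivial element of $\pi_1N$ preserves two distinct
boundary components of the universal cover of $N$. (Such an element gives an
essential singular annulus, hence an embedded one by the annulus theorem
\cite[Chapter~VIII]{Jaco}, and an atoroidal piece containing such an annulus
is Seifert fibred \cite[Lemma~1.16]{Hatcher}.)

\item[(E)] \emph{Lov\'asz local lemma} \cite{EL}. Consider finitely many
events of probability at most $q$, each of which is independent of the family
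of all the others except at most $d\ge1$ of them. If $4qd\le1$, then with
positive probability none of them occurs.
\end{itemize}

\section{Structure of the thick part}\label{sec:thick}

Hypotheses (1) and (2) enter the proof only through the following proposition.

\begin{prop}\label{prop:thick}
Let $M$ and $g_n$ be as in Theorem~\ref{th:main}, assume that $M$ contains no
incompressible torus, and fix $\varepsilon>0$. For infinitely many $n$ there
is a compact $3$-dimensional submanifold $X\subset M$, bounded by a possibly
empty family of tori $T_j=T_j\times\{0\}$ with disjoint collars
$T_j\times[0,3]\subset X$, such that:
\begin{itemize}
\item[(i)] some Dehn filling of $X$ is diffeomorphic to $M$;
\item[(ii)] every point of $X$ is $\varepsilon$-thin in $(M,g_n)$;
\item[(iii)] the function $\tau\colon M\to[0,3]$ which equals $0$ outside $X$,
the second coordinate on the collars, and $3$ on the rest of $X$, is
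$\frac12$-Lipschitz for $g_n$.
\end{itemize}
\end{prop}

\subsection{Cutting along compressible tori}

\begin{lem}\label{lem:tori}
Let $M$ be a closed, orientable, irreducible $3$-manifold without
incompressible tori. If $M$ is cut along finitely many disjoint tori, then one
of the pieces has a Dehn filling diffeomorphic to $M$.
\end{lem}

\begin{proof}
Consider first a single torus $T$, with a compression disc $D$. Compressing
$T$ gives a sphere, which separates, so $T$ separates too. Call the two sides
$P$ and $Q$, with $D\subset P$, and let $h$ be a regular neighbourhood of $D$
in $P$. The sphere $\partial(Q\cup h)$ bounds a ball, which is either
$\overline{P\setminus h}$ or $Q\cup h$. In the first case $P$ is a solid
torus, and $M$ is a Dehn filling of $Q$. In the second case, replace $Q$ by a
solid torus whose meridian meets $\partial D$ once. The union of this solid
torus with $h$ is again a ball, so this Dehn filling of $P$ is diffeomorphic
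to $M$.

In general, consider the connected unions of pieces which have a Dehn filling
diffeomorphic to $M$. There is at least one, namely $M$. Let $X$ be a minimal
one, with filling $\hat X\cong M$. Suppose that one of the tori lies in
$\Int X$. It separates $\hat X$, hence splits $X$ into two smaller connected
unions of pieces. By the first paragraph applied in $\hat X$, one of these has
a Dehn filling diffeomorphic to $M$, contrary to minimality. So $X$ is a
single piece.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:thick}}

We pass to subsequences freely. Starting from $m=0$, suppose that we have
chosen sequences of $\varepsilon$-thick points $x_n^1,\dots,x_n^m$, whose
mutual distances tend to infinity, such that $(M,g_n,x^i_n)$ converges to a
hyperbolic manifold $(H^i,*^i)$ of volume less than $V_0(M)$. Either there is
$R>0$ such that, along a subsequence,
\begin{equation}\label{eq:thick}
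\text{every $\varepsilon$-thick point of $(M,g_n)$ lies in }
\textstyle\bigcup_{i=1}^m B(x_n^i,R),
\end{equation}
or Hypothesis~(2) provides one more such sequence. For large $n$ the balls
$B(x^i_n,\frac12)$ are disjoint and have curvature at least $-4$. As their
centres are $\varepsilon$-thick, each has volume at least $\varepsilon/8$.
By Hypothesis~(1) the process therefore stops, and \eqref{eq:thick} holds.

Choose a compact core $\bar H^i\supset B(*^i,2R)$ of $H^i$ bounded by
horospherical tori; if $H^i$ is closed, then $\bar H^i=H^i$. Write the cusps
as $\partial\bar H^i\times[0,\infty)$, where the second coordinate is a
quarter of the distance to $\bar H^i$. For large $n$, the compact manifolds
$\bar H^i\cup(\partial\bar H^i\times[0,3])$ embed disjointly in $(M,g_n)$, by
maps which send $*^i$ to $x^i_n$ and distort lengths by a factor at most $2$.
The image $\bar H^i_n$ of $\bar H^i$ then contains $B(x^i_n,R)$.

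Cut $M$ along $\bigcup_i\partial\bar H^i_n$, and let $X$ be a piece given by
Lemma~\ref{lem:tori}. This gives (i). If $X$ were one of the $\bar H^i_n$,
then $H^i$ would be diffeomorphic to a link complement in $M$, which is
excluded by $\vol H^i<V_0(M)$. Hence $X$ is a component of
$M\setminus\bigcup_i\Int\bar H^i_n$, and (ii) follows from \eqref{eq:thick}.
The embedded portions of cusps are collars satisfying (iii). \qed

\section{Local structure of the thin part}\label{sec:thin}

\begin{defi}
A \emph{local model} in a closed orientable $3$-manifold is a pair $(Z,U)$ of
compact $3$-dimensional submanifolds such that $U$ is the union of $Z$ and an
outer collar $\partial Z\times[0,1]$, and $Z$ is diffeomorphic to $B^3$,
$S^1\times D^2$, $S^2\times I$, $T^2\times I$, or the orientable $I$-bundle
over $RP^2$ or over the Klein bottle.
\end{defi}

In all cases $\pi_1Z$ is virtually abelian. The next proposition is a weaker
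form of \cite[Proposition~3.1]{B1}, and is the only place where Hypothesis~(3)
is used.

\begin{prop}\label{prop:local}
Let $g_n$ be a sequence of metrics with locally controlled curvature on a
closed orientable $3$-manifold $M$ which is not Seifert fibred, and let
$0<\delta<1$. There exist $\varepsilon>0$ and $n_0$ with the following
property. If $n\ge n_0$ and $x$ is $\varepsilon$-thin in $(M,g_n)$, then there
are a $\delta$-thin ball $B(x,s_x)$, a number $\nu_x>0$ and a local model
$(Z_x,U_x)$ such that
\begin{equation}\label{eq:model}
B(x,s_x)\subset Z_x\subset B(x,\nu_x),\qquad
B(x,3\nu_x)\subset U_x\subset B(x,1).
\end{equation}
\end{prop}

\begin{proof}
If not, then along a subsequence there are $\varepsilon_n$-thin balls
$B(x_n,\rho_n)$ in $(M,g_n)$, with $\varepsilon_n\to0$, such that the
conclusion fails at $x_n$. The ratio $\vol B(x_n,r)/r^3$ is continuous in $r$
and tends to $4\pi/3$ as $r\to0$. So for large $n$ it takes the value
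$\delta/2$ at some $s_n\in(0,\rho_n)$, and $B(x_n,s_n)$ is $\delta$-thin.
From $\delta s_n^3/2\le\varepsilon_n\rho_n^3$ we get $s_n/\rho_n\to0$, and in
particular $s_n\to0$.

Fix $R\ge1$, and let $y\in B(x_n,Rs_n)$ and $r=2Rs_n$. For large $n$,
\[ B(x_n,s_n)\subset B(y,r)\subset B(x_n,\rho_n), \]
and $r\le\rho_n$. Thus $B(y,r)$ has curvature at least $-r^{-2}$ and volume at
least $wr^3$, where $w=\delta/(16R^3)$. Since $r\to0$, the control on the
curvature applies at $y$. Hence, for the rescaled metrics $s_n^{-2}g_n$, the
quantities $|\Rm|$ and $|\nabla\Rm|$ are uniformly bounded on the ball of
radius $R$ about $x_n$, while the unit ball has volume $\delta/2$. By (B), a
subsequence of $(M,s_n^{-2}g_n,x_n)$ converges to a complete orientable
manifold $(E,e)$. Its curvature is nonnegative because $s_n/\rho_n\to0$.

If $E$ were closed it would be diffeomorphic to $M$, which is not Seifert
fibred. So by (C) it is a vector bundle over its soul. The disc bundles $E_t$
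of radius $t$ exhaust $E$. Choose successively $a$, $\lambda$ and $b>a$ so
that
\[ B(e,2)\subset E_a\subset B(e,\lambda/2),\qquad B(e,6\lambda)\subset E_b. \]
For large $n$, the domain $E_b$ embeds in $(M,s_n^{-2}g_n)$ with
$e\mapsto x_n$ and with lengths distorted by a factor at most $2$. The image
of $(E_a,E_b)$ is a local model. It satisfies \eqref{eq:model} with the radii
$s_n$ and $\nu=\lambda s_n$; the last inclusion holds because $s_n\to0$.
This contradicts the choice of $x_n$.
\end{proof}

By the triangle inequality, \eqref{eq:model} implies
\begin{equation}\label{eq:nested}
Z_x\cap Z_y\ne\emptyset\ \text{ and }\ \nu_y\le\nu_x
\quad\Longrightarrow\quad Z_y\subset B(x,3\nu_x)\subset\Int U_x .
\end{equation}

\section{Construction of the covering}\label{sec:cover}

\begin{prop}\label{prop:cover}
There is a universal constant $\delta\in(0,1)$ with the following property.
Let $K$ be a compact subset of a closed Riemannian $3$-manifold, and for each
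$x\in K$ let $B(x,s_x)$ be a $\delta$-thin ball. Then $K$ has a finite
covering of multiplicity at most $3$ by compact subsets, each of which is
contained in one of these balls.
\end{prop}

\begin{proof}
Set $\Lambda=2\cdot52^3$ and $\delta=10^{-8}\Lambda^{-2}$.

\smallskip\noindent\emph{Step 1: a Lipschitz scale} (compare \cite{KL}).
For $y\in K$, let
\[ \ell(y)=\sup_{x\in K}\big(s_x-d(x,y)\big). \]
This function is $1$-Lipschitz and $s_y\le\ell(y)\le1$. In particular it has a
positive minimum on $K$. If $t<\ell(y)$, then $B(y,t)$ lies in some $B(x,s_x)$
with $s_x>t$. Letting $t\to\ell(y)$, we see that the curvature is at least
$-\ell(y)^{-2}$ on $B(y,\ell(y))$. So (A) applies in this ball, and comparison
with $B(y,s_y)$ gives
\begin{equation}\label{eq:vol}
\vol B(y,\ell(y))\le2\delta\,\ell(y)^3 .
\end{equation}

\smallskip\noindent\emph{Step 2: the centres.}
Let $r=\ell/100$. Choose a maximal family $x_1,\dots,x_m$ in $K$ such that the
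balls $B(x_i,r_i)$ are disjoint, where $r_i=r(x_i)$. For every $y\in K$ there
is an $i$ with
\[ d(y,x_i)<r(y)+r_i\le2r_i+d(y,x_i)/100 . \]
Hence the balls $B(x_i,3r_i)$ cover $K$.

Call two distinct indices $i,j$ \emph{neighbours} if
$d(x_i,x_j)\le4r_i+4r_j$. In that case $|r_i-r_j|\le(r_i+r_j)/25$, so
$\frac12\le r_j/r_i\le2$ and
\[ B(x_j,r_j)\subset B(x_i,14r_i)\subset B(x_j,52r_j). \]
By (A), $\vol B(x_i,14r_i)\le\Lambda\vol B(x_j,r_j)$. Since the balls
$B(x_j,r_j)$ are disjoint, each index has at most $\Lambda$ neighbours.

\smallskip\noindent\emph{Step 3: the radii.}
Write $d_i=d(x_i,\cdot)$. Choose $t_i\in[3r_i,4r_i]$ uniformly and
independently at random, and let $S_i$ be the sphere $\{d_i=t_i\}$. Three
spheres $S_i,S_j,S_k$ with distinct indices can have a common point only if
these indices are pairwise neighbours and $(t_i,t_j,t_k)$ lies in the image of
\[ (d_i,d_j,d_k)\colon B(x_i,100r_i)\to\Rr^3 . \]
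The components of this map are $1$-Lipschitz, so its Jacobian is at most $1$
almost everywhere. By \eqref{eq:vol} its image has measure at most
$2\cdot10^6\delta r_i^3$. As $r_ir_jr_k\ge r_i^3/4$, the event
$S_i\cap S_j\cap S_k\ne\emptyset$ has probability at most $q=8\cdot10^6\delta$.

Consider these events for all triples of pairwise neighbours. Each is
independent of the family of those with which it shares no index, and it
shares an index with at most $3\Lambda^2$ others. Since
$4q\cdot3\Lambda^2\le1$, by (E) we can fix the radii $t_i$ so that no point
lies on three of the spheres.

\smallskip\noindent\emph{Step 4: the covering.} Define the compact sets
\[ C_i=\{y\in K\mid d_i(y)\le t_i,\ \text{and } d_j(y)\ge t_j
\text{ for all } j<i\}. \]
A point $y\in K$ belongs to $C_i$ for the least $i$ such that $d_i(y)\le t_i$,
so these sets cover $K$. If $i<j$, then $C_i\cap C_j\subset S_i$. A point
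lying in four of the sets would therefore lie on three of the spheres.
Finally $C_i\subset B(x_i,5r_i)$, which by Step~1 is contained in one of the
given balls.
\end{proof}

\section{Recognition of graph manifolds}\label{sec:graph}

The rest of the argument is topological. We shall prove the following two
statements, and deduce Theorem~\ref{th:main} from the second.

\begin{prop}\label{prop:boundary}
Let $Y$ be a compact, orientable, irreducible $3$-manifold whose boundary is a
nonempty union of tori. Suppose that $Y$ has a finite covering of multiplicity
at most $3$ by compact sets $C_i$ such that:
\begin{itemize}
\item[(i)] $C_i$ lies in a connected open set $O_i\subset Y$ for which the
image of $\pi_1O_i\to\pi_1Y$ is virtually abelian;
\item[(ii)] $C_i$ contains every component of $\partial Y$ that it meets.
\end{itemize}
Then $Y$ is a graph manifold.
\end{prop}

\begin{prop}\label{prop:closed}
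Let $M$ be a closed, orientable, irreducible $3$-manifold with $\pi_1M\ne1$.
Suppose that there are local models $(Z_1,U_1),\dots,(Z_m,U_m)$ in $M$ such
that:
\begin{itemize}
\item[(i)] $M$ has a covering of multiplicity at most $3$ by compact sets
$C_i\subset\Int Z_i$;
\item[(ii)] if $i<j$ and $Z_i\cap Z_j\ne\emptyset$, then
$Z_j\subset\Int U_i$.
\end{itemize}
Then $M$ is a graph manifold.
\end{prop}

\subsection{Coverings by homotopically trivial sets}

Both proofs use the following standard lemma (cf.\ \cite{EG,GG}), the first
with $k=2$ and the second with $k=3$.

\begin{lem}\label{lem:nerve}
Let $f\colon F\to L$ be a map from a closed, possibly disconnected manifold to
an aspherical CW complex. Suppose that $F$ has a finite covering of
multiplicity at most $k$ by compact sets, each of which has a neighbourhood
whose loops are all sent by $f$ to null-homotopic loops. Then
$f_*\colon H_k(F)\to H_k(L)$ is zero.
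\end{lem}

\begin{proof}
Sufficiently small open neighbourhoods $V_i$ of the compact sets still have
multiplicity at most $k$. Let $G=\pi_1L$, and let $\tilde F\to F$ be the
pull-back of the universal cover $\tilde L\to L$. Its restriction to $V_i$ is
a product $V_i\times G$. The nerve $\mathcal N$ of the covering of $\tilde F$
by the sheets $V_i\times\{g\}$ has dimension less than $k$. The group $G$
permutes its simplices freely, because the vertices of a simplex have distinct
indices $i$. A partition of unity on $F$ gives an equivariant map
$\tilde F\to\mathcal N$. As $\tilde L$ is contractible, there is an
equivariant map $\mathcal N\to\tilde L$, and any two equivariant maps
$\tilde F\to\tilde L$ are equivariantly homotopic. Hence $f$ factors up to
homotopy through $\mathcal N/G$, and $H_k(\mathcal N/G)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:boundary}}

Suppose that $Y$ is not a graph manifold. Then it is not a solid torus, so
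$\partial Y$ is incompressible. By the sphere theorem $Y$ is aspherical, and
therefore $G=\pi_1Y$ is torsion-free.

\begin{lem}\label{lem:space}
There is a connected noncompact covering space $p\colon\hat Y\to Y$ such that
$\partial\hat Y$ contains an incompressible torus, and such that each
nontrivial element of $G$ fixes at most one point of the fibre.
\end{lem}

\begin{proof}
By (D), the torus decomposition of $Y$ has an acylindrical piece $N$. We
shrink it by a collar, so that it is embedded in $\Int Y$. Let $\Sigma$ be a
component of $Y\setminus\Int N$ which contains a component $T$ of
$\partial Y$.

The planes lying over $\partial N$ cut the universal cover $\tilde Y$ into
regions. The dual graph is a tree, and each of its edges has exactly one end
which is a region over $N$. Such a region is a universal cover of $N$. Let
$\Omega$ be the set of regions over $\Sigma$, on which $G$ acts transitively.
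If $g\in G$ fixes two elements of $\Omega$, it fixes the path joining them in
the tree. It then preserves a region over $N$ and two of its boundary planes,
so $g=1$.

Fix $\tilde\Sigma\in\Omega$, and let $\tilde N$ be a region adjacent to it
along a plane $P$. The region $\tilde N$ has another boundary plane $P'$.
Otherwise the inclusion $\partial N\to N$ of aspherical spaces would be a
homotopy equivalence, whereas it kills the fundamental class of $\partial N$.
The stabiliser of $P'$ is isomorphic to $\ZZ^2$ and preserves $\tilde N$. None
of its nontrivial elements preserves $P$, so none fixes $\tilde\Sigma$.
Hence $\Omega$ is infinite.

Let $\hat Y$ be the quotient of $\tilde Y$ by the stabiliser of
$\tilde\Sigma$. The fibre of $\hat Y\to Y$ is the $G$-set $\Omega$, and
$\Sigma$ lifts homeomorphically to $\hat Y$, together with $T$.
\end{proof}

We claim that for each $i$, \emph{at most one component of $p^{-1}(O_i)$ is
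homotopically nontrivial in $\hat Y$, and such a component projects
homeomorphically onto $O_i$.} Let $\Gamma\subset G$ be the image of
$\pi_1O_i$. The components of $p^{-1}(O_i)$ correspond to the orbits of
$\Gamma$ on the fibre, and the homotopically trivial ones to the free orbits.
Suppose that a nontrivial $g\in\Gamma$ fixes a point $\omega$. Let $\Gamma'$
be a normal abelian subgroup of finite index in $\Gamma$. It contains a
nontrivial power of $g$, whose only fixed point is $\omega$. Being abelian,
$\Gamma'$ fixes $\omega$, and it fixes no other point. Since $\Gamma'$ is
normal, all of $\Gamma$ fixes $\omega$. By Lemma~\ref{lem:space} the other
orbits are free, and the claim follows.

Call \emph{cell} a set $O\cap p^{-1}(C_i)$, where $O$ is a component of
$p^{-1}(O_i)$, and say that this cell is \emph{trivial} if $O$ is
homotopically trivial. The cells form a locally finite closed covering of
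$\hat Y$ of multiplicity at most $3$. By the claim, the union $A$ of the
nontrivial cells is compact. By (ii), a cell contains every component of
$\partial\hat Y$ that it meets. Thus $A\cap\partial\hat Y$ is a finite union
of closed components of $\partial\hat Y$. It is nonempty, since a cell
containing an incompressible torus is nontrivial.

Let $D$ be the union of $\partial\hat Y\setminus A$ and the set of points
which lie in three trivial cells. This set is closed, and it is disjoint from
$A$ because the multiplicity is at most $3$. Choose a smooth compactly
supported function $\phi\colon\hat Y\to[0,1]$ equal to $1$ on $A$ and to $0$
on $D$, and a regular value $c\in(0,1)$. Then $F=\phi^{-1}(c)$ is a closed
surface in $\Int\hat Y$, and the compact oriented manifold $\{\phi\ge c\}$ has
boundary $F\cup(A\cap\partial\hat Y)$.

Since $F$ avoids $A\cup D$, it is covered by finitely many trivial cells with
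multiplicity at most $2$. As $\hat Y$ is aspherical, Lemma~\ref{lem:nerve}
gives $[F]=0$ in $H_2(\hat Y)$. Hence the nonzero class
$[A\cap\partial\hat Y]$ lies in the kernel of
$H_2(\partial\hat Y)\to H_2(\hat Y)$. But $\hat Y$ is connected and
noncompact, so $H_3(\hat Y,\partial\hat Y)=0$ and this map is injective. This
contradiction proves the proposition. \qed

\subsection{Proof of Proposition~\ref{prop:closed}}

By the sphere theorem $\pi_2M=0$, so we can make $M$ into an aspherical
complex $L$ by attaching cells of dimension at least $4$. The kernel of
$H_3(M)\to H_3(L)$ is generated by the classes of maps $S^3\to M$. Such a map
lifts to the universal cover, so its degree is zero if $\pi_1M$ is infinite,
and is divisible by $|\pi_1M|>1$ otherwise. Hence $[M]\ne0$ in $H_3(L)$. By
(i) and Lemma~\ref{lem:nerve}, some $Z_i$ is homotopically nontrivial in $M$.

Let $k$ be the least index for which $Z_k$ is homotopically nontrivial. Then
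\begin{equation}\label{eq:absorb}
Z_j\cap Z_k\ne\emptyset\quad\Longrightarrow\quad Z_j\subset\Int U_k .
\end{equation}
This is clear for $j=k$, and is (ii) for $j>k$. For $j<k$ the intersection is
empty: otherwise $Z_k$ would lie in $U_j$, which deformation retracts onto the
homotopically trivial set $Z_j$.

If $Z_k$ is the $I$-bundle over $RP^2$, then $M\cong RP^3$ by irreducibility,
and we are done. In the remaining cases $Z_k$ is $S^1\times D^2$,
$T^2\times I$ or the $I$-bundle over the Klein bottle. These are Seifert
manifolds bounded by tori, so it is enough to show that each component $Y$ of
$M\setminus\Int Z_k$ is a graph manifold. A sphere in $\Int Y$ bounds a ball
in $M$. This ball cannot contain $Z_k$, so it lies in $Y$. Thus $Y$ is
irreducible.

Let $C$ be the union of those $C_j$ for which $Z_j$ meets $Z_k$. By
\eqref{eq:absorb} we have $Z_k\subset C\subset\Int U_k$. Cover $Y$ by the
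following compact sets:
\begin{itemize}
\item for each component $T$ of $\partial Y$, the intersection of $C$ with the
collar $T\times[0,1)\subset U_k$;
\item the sets $C_j$ for which $Z_j\subset\Int Y$.
\end{itemize}
This covering has multiplicity at most $3$. A set of the first kind contains
$T$ and meets no other component of $\partial Y$, and a set of the second kind
does not meet $\partial Y$. They lie in the connected open subsets
$T\times[0,1)$ and $\Int Z_j$ of $Y$, whose fundamental groups are virtually
abelian. By Proposition~\ref{prop:boundary}, $Y$ is a graph manifold. \qed

\subsection{End of the proof of Theorem~\ref{th:main}}

We may assume that $M$ is not Seifert fibred and contains no incompressible
torus. Take $\delta$ from Proposition~\ref{prop:cover}, then $\varepsilon$ and
$n_0$ from Proposition~\ref{prop:local}, and finally $n\ge n_0$, $X$ and
$\tau$ from Proposition~\ref{prop:thick}. All balls below are those of $g_n$.

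The compact set $K=\{\tau\ge1\}\subset X$ consists of $\varepsilon$-thin
points. By Propositions~\ref{prop:local} and~\ref{prop:cover}, it has a finite
covering of multiplicity at most $3$ by compact sets
$C_a\subset\Int Z_{x_a}$, with $x_a\in K$. Since $\tau$ is
$\frac12$-Lipschitz, we have $U_{x_a}\subset B(x_a,1)\subset\Int X$. We may
therefore regard all these sets as subsets of a Dehn filling $\hat X\cong M$
of $X$.

Let $W_j(t)\subset\hat X$ be the union of $T_j\times[0,t]$ and the solid torus
glued to $T_j$. The ball $B(x_a,1)$ is connected, and any two values of $\tau$
on it differ by less than $1$. Hence, for $t=1,2$,
\begin{equation}\label{eq:cusp}
Z_{x_a}\cap W_j(t)\ne\emptyset\quad\Longrightarrow\quad
Z_{x_a}\subset\Int W_j(t+1).
\end{equation}
For each $j$, let $C'_j$ be the union of $W_j(1)$ and all the $C_a$ which meet
it. By \eqref{eq:cusp}, $C'_j\subset\Int W_j(2)$. The sets $C'_j$ and the
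remaining $C_a$ cover $\hat X$. This covering has multiplicity at most $3$: a
point of $W_j(1)$ lies only in $C'_j$, and elsewhere we have merely merged
members of the covering of $K$.

Assign to $C'_j$ the local model $(W_j(2),W_j(3))$, and to each remaining
$C_a$ the local model $(Z_{x_a},U_{x_a})$. List first the models
$(W_j(2),W_j(3))$, which are pairwise disjoint, and then the others in order
of nonincreasing $\nu_{x_a}$. By \eqref{eq:cusp} and \eqref{eq:nested},
Condition~(ii) of Proposition~\ref{prop:closed} holds. Therefore
$M\cong\hat X$ is a graph manifold. \qed

\begin{rem}
If every point of $(M,g_n)$ is $\varepsilon_n$-thin, with $\varepsilon_n\to0$,
one can take $K=X=M$ and omit Section~\ref{sec:thick}. Hypothesis~(3) then
suffices to show that $M$ is a graph manifold, whether or not it contains an
incompressible torus. This is the collapsing theorem of
\cite[Corollary~0.2]{B1} and \cite{B2}.
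\end{rem}

\begin{thebibliography}{99}

\bibitem{BY} A.~Bernshteyn and J.~Yu, \emph{Large-scale geometry of Borel
graphs of polynomial growth}, arXiv:2302.04727.

\bibitem{B1} L.~Bessi\`eres, G.~Besson, M.~Boileau, S.~Maillot and J.~Porti,
\emph{Weak collapsing and geometrisation of aspherical 3-manifolds},
arXiv:0706.2065.

\bibitem{B2} L.~Bessi\`eres, G.~Besson, M.~Boileau, S.~Maillot and J.~Porti,
\emph{Collapsing irreducible 3-manifolds with nontrivial fundamental group},
Invent. Math. 179 (2010), 435--460.

\bibitem{B3} L.~Bessi\`eres, G.~Besson, M.~Boileau, S.~Maillot and J.~Porti,
\emph{Geometrisation of 3-manifolds}, EMS Tracts in Math. 13, 2010.

\bibitem{BLP} M.~Boileau, B.~Leeb and J.~Porti, \emph{Geometrization of
3-dimensional orbifolds}, Ann. of Math. 162 (2005), 195--290.

\bibitem{BP} M.~Boileau and J.~Porti, \emph{Geometrization of 3-orbifolds of
cyclic type}, Ast\'erisque 272 (2001).

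\bibitem{CaoGe} J.~Cao and J.~Ge, \emph{A simple proof of Perelman's
collapsing theorem for 3-manifolds}, J. Geom. Anal. 21 (2011), 807--869.

\bibitem{CG} J.~Cheeger and D.~Gromoll, \emph{On the structure of complete
manifolds of nonnegative curvature}, Ann. of Math. 96 (1972), 413--443.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the
geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982),
15--53.

\bibitem{EG} S.~Eilenberg and T.~Ganea, \emph{On the Lusternik--Schnirelmann
category of abstract groups}, Ann. of Math. 65 (1957), 517--518.

\bibitem{EL} P.~Erd\H os and L.~Lov\'asz, \emph{Problems and results on
3-chromatic hypergraphs and some related questions}, in Infinite and finite
sets, Colloq. Math. Soc. J\'anos Bolyai 10, 1975, 609--627.

\bibitem{GG} J.~C.~G\'omez-Larra\~naga and F.~Gonz\'alez-Acu\~na,
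\emph{Lusternik--Schnirelmann category of 3-manifolds}, Topology 31 (1992),
791--800.

\bibitem{GGH} J.~C.~G\'omez-Larra\~naga, F.~Gonz\'alez-Acu\~na and W.~Heil,
\emph{Amenable category of three-manifolds}, Algebr. Geom. Topol. 13 (2013),
905--925.

\bibitem{Gromov} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math.
IH\'ES 56 (1982), 5--99.

\bibitem{Hamilton} R.~Hamilton, \emph{Four-manifolds with positive curvature
operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem{HW} P.~de~la~Harpe and C.~Weber, \emph{On malnormal peripheral
subgroups in fundamental groups of 3-manifolds}, arXiv:1104.3062.

\bibitem{Hatcher} A.~Hatcher, \emph{Notes on basic 3-manifold topology},
lecture notes, 2000.

\bibitem{Jaco} W.~Jaco, \emph{Lectures on three-manifold topology}, CBMS
Regional Conf. Ser. in Math. 43, 1980.

\bibitem{JS} W.~Jaco and P.~Shalen, \emph{Seifert fibered spaces in
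3-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no.~220.

\bibitem{Johannson} K.~Johannson, \emph{Homotopy equivalences of 3-manifolds
with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{KL} B.~Kleiner and J.~Lott, \emph{Locally collapsed 3-manifolds},
Ast\'erisque 365 (2014), 7--99.

\bibitem{LS} N.~Linial and M.~Saks, \emph{Low diameter graph decompositions},
Combinatorica 13 (1993), 441--454.

\bibitem{MT} J.~Morgan and G.~Tian, \emph{The geometrization conjecture}, Clay
Math. Monographs 5, 2014.

\bibitem{Papasoglu} P.~Papasoglu, \emph{Uryson width and volume}, Geom. Funct.
Anal. 30 (2020), 574--587.

\bibitem{Perelman} G.~Perelman, \emph{Ricci flow with surgery on
three-manifolds}, arXiv:math/0303109.

\bibitem{Petersen} P.~Petersen, \emph{Riemannian geometry}, 3rd ed., Grad.
Texts in Math. 171, Springer, 2016.

\bibitem{SY} T.~Shioya and T.~Yamaguchi, \emph{Volume collapsed
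three-manifolds with a lower curvature bound}, Math. Ann. 333 (2005),
131--155.

\bibitem{Simon} M.~Simon, \emph{Ricci flow of almost non-negatively curved
three manifolds}, J. Reine Angew. Math. 630 (2009), 177--217.

\bibitem{YZ} J.~Yu and X.~Zhu, \emph{Asymptotic-type dimension bounds through
combinatorial approaches}, arXiv:2411.16660.

\end{thebibliography}

\end{document}
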